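\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\hd}[1]{\par\medskip\noindent{\bf #1}\ }
\newenvironment{st}[1]{\hd{#1}\it}{\par\medskip}
\newcommand{\qed}{\hfill$\square$\par\medskip}
\begin{document}

\begin{center}
{\Large\bf Asymptotic Completeness in the Energy Space\\[2mm]
for Hartree Equations with Critical\\[2mm] and Short Range Potentials}
\end{center}
\begin{center}
Claude\\
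Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove asymptotic completeness in $H^1(\R^n)$, $n\ge3$, for the Hartree equation with any locally integrable, radial, nonincreasing potential such that $0\le V\le C(|x|^{-2}+|x|^{-4})$. Both critical behaviours are allowed, no homogeneity or smoothness is required, and the upper bound is necessary for the estimates obtained. We then go below the mass critical exponent, without any weight on the data. For $V=|x|^{-\gamma}$ and every $\gamma\in(1,2)$, we prove scattering in $H^1$ for all radial data if $n\ge4$, more generally for all data invariant under a compact group of rotations with orbits of dimension at least three, and for a dense $G_\delta$ set of arbitrary data if $n\ge3$.
\end{abstract}

\noindent AMS Classification: Primary 35P25. Secondary 35B40, 35Q55.\\
Key words: Hartree equation, asymptotic completeness, critical potentials, Morawetz inequality.

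\section{Introduction.}

We consider the Hartree equation
\begin{equation}\label{H}
i\partial_tu=-\tfrac12\Delta u+f(u),\qquad f(u)=(V\star|u|^2)\,u ,
\end{equation}
in space dimension $n\ge3$, and we ask for which repulsive potentials $V$ the solutions of finite energy become free at large times. Let $U(t)=\exp(it\Delta/2)$ and $\wt u(t)=U(-t)u(t)$. We say that $u$ scatters if $\wt u(t)$ has strong limits $u_\pm$ in $H^1$ as $t\to\pm\infty$. The wave operators $\Omega_\pm$ are the maps $u_\pm\mapsto u(0)$, and asymptotic completeness is the statement that every $H^1$ solution scatters.

For the model $V=|x|^{-\gamma}$ three values of $\gamma$ matter. If $\gamma\le1$, nontrivial solutions are not asymptotically free \cite{Gl,HT}. The value $\gamma=2$ is critical for the $L^2$ norm, and $\gamma=4$ is critical for the energy. Ginibre and Velo \cite{GV} proved asymptotic completeness for radial nonincreasing potentials which are not too flat at the origin and satisfy
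\begin{equation}\label{old}
V\in L^{p_1}+L^{p_2},\qquad 1\vee(n/4)<p_2\le p_1<n/2 .
\end{equation}
This corresponds to $2<\gamma<4\wedge n$. Nakanishi \cite{Na} improved their result by means of a Morawetz estimate independent of the nonlinearity, and the quadratic Morawetz inequality of \cite{CK1} later gave a short proof in the noncritical cases \cite{GV3}. The two critical powers were treated separately. Miao, Xu and Zhao dealt with $|x|^{-4}$ for $n\ge5$ \cite{MXZ1,MXZ3}, and with $|x|^{-2}$ for radial data \cite{MXZ2}. Ma, Miao, Rosenzweig and Zheng \cite{MMRZ} have recently removed that radial restriction.

For $1<\gamma<2$ the scattering problem in $H^1$ is supercritical, and small data are no easier than large ones; see \cite{Lee} for the lack of regularity of the scattering maps. The large data results known to us require a weight. Data in $\Sigma=\{u\in H^1:xu\in L^2\}$ scatter in $L^2$ \cite{HT}, by the method of \cite{TY}, and in $H^1$ \cite{MT}, by the method of \cite{BGTV}. For the analogous local nonlinearity, Shen and Wu \cite{SW} have treated some fractional weights and randomized data.

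We obtain two results.

{\bf (1) The closed critical range.} Assume that

\smallskip
\noindent(H1) $V\in L^1_{loc}$ is radial, nonnegative and nonincreasing,

\noindent(H2) $V(x)\le C(|x|^{-2}+|x|^{-4})$.
\smallskip

\noindent Then every $H^1$ solution is global and scatters, its Strichartz norms and the norm of $f(u)$ in $L^1(\R,H^1)$ are bounded in terms of $\|u(0)\|_{H^1}$, and $\Omega_\pm$ are homeomorphisms of $H^1$ (Proposition 4.1). This covers the monotone potentials in (\ref{old}) and the two critical powers. It also covers $(1+|x|^2)^{-1}$, $|x|^{-2}+|x|^{-4}$ for $n\ge5$, and discontinuous or oscillating potentials of critical size such as $|x|^{-2}(2+\sin\log|x|)$. Under (H1), the condition (H2) is necessary for these estimates (Proposition 4.2).

{\bf (2) The remaining short range powers.} Let $V=|x|^{-\gamma}$ with $1<\gamma<2$. Then scattering holds on a dense $G_\delta$ subset of $H^1$ (Proposition 5.1). If $n\ge4$, it holds for {\it all} radial $H^1$ data, and for all $H^1$ data invariant under a compact subgroup of $O(n)$ whose nonzero orbits have dimension at least three (Proposition 5.2).

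For radial data and $n\ge4$, asymptotic completeness in the energy space is thereby settled for all the powers $|x|^{-\gamma}$ for which the energy is defined on $H^1$: it holds if and only if $\gamma>1$. One would like the same statement for all data and all $n\ge3$. We have neither proved nor disproved it for $1<\gamma<2$; Remark 5.1 indicates the missing estimate.

The proof of (1) uses known strategies. These are the reduction to a minimal solution \cite{KM,TVZ2}; the long time Strichartz estimate of Dodson \cite{Do}, which was adapted to $|x|^{-2}$ with a Lorentz norm in \cite{MMRZ}; the double Duhamel argument in the form given by Killip and Visan \cite{KV}; and the perturbative treatment of two critical nonlinearities in \cite{TVZ1}. Since $V$ has no scaling, we minimize over the potential as well as over the solution, and we arrange the estimates so that $V$ is never differentiated. The proof of Proposition 5.2 uses neither compactness nor the pseudoconformal law. Truncated Morawetz inequalities go back to \cite{CK2}. Here the inequality at distance $L$ is truncated at a large multiple of $L^{-\gamma/2}$, the velocity which the potential can produce at that distance, and the errors are absorbed by the same inequality at the other distances.

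Section 2 contains the local theory and the quadratic Morawetz inequality. Section 3 treats the two scale invariant classes of potentials (Proposition 3.1). The result (1) is derived in Section 4. The result (2) is proved in Section 5, which is independent of Sections 3 and 4.

We use the following notation. The $L^r$ norm is $\|\cdot\|_r$. If $n/2-n/r=\delta$, we also write $L^{[\delta]}$ and $\|\cdot\|_{[\delta]}$ for $L^r$ and its norm, so that $L^{[-\delta]}$ is dual to $L^{[\delta]}$. We set
$$Z_\delta(I)=L^3(I,L^{[\delta]}),\qquad Z=Z_{2/3} .$$
The scalar product is antilinear on the left, $\widehat x=x/|x|$, and $\langle x\rangle=(1+|x|^2)^{1/2}$. The symbols $\vee,\wedge$ denote maximum and minimum. The spectrum of a function is the support of its Fourier transform. We fix a smooth radial nonincreasing $\chi$, equal to $1$ for $|\zeta|\le1$ and to $0$ for $|\zeta|\ge2$, and denote by $P^\xi_N$ the multiplier $\chi((\zeta-\xi)/N)$. We put $P_N=P_N^0$, $Q_N=P_N-P_{N/2}$ and $u_N=Q_Nu$. Sums over frequencies are dyadic. The energy is
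$$E(u)=\tfrac12\|\nabla u\|_2^2+\cP(u),\qquad \cP(u)=\tfrac12\langle u,f(u)\rangle .$$

\section{The Cauchy problem and the Morawetz inequality.}

We first collect the linear and multilinear estimates. Let $Y$ be the Lorentz space $L^{2n/(n-2),2}$ and $Y'$ its dual, so that $\dot H^1\subset Y\subset L^{[1]}$. Let $X(I)=L^\infty(I,L^2)\cap L^2(I,Y)$. Its norm controls all the admissible Strichartz norms, among them that of $Z(I)$. The following estimates are known; see \cite{KT} for (\ref{str}) and \cite{KPV} for (\ref{smo}).

\begin{st}{Lemma 2.1.}
One has $\|U(t)\phi\|_{[\delta]}\lesssim|t|^{-\delta}\|\phi\|_{[-\delta]}$ for $0\le\delta\le n/2$. If $i\partial_tu+\frac12\Delta u=F_1+F_2$ on $I$, then
\begin{equation}\label{str}
\|u\|_{X(I)}\lesssim\inf_{I}\|u(t)\|_2+\|F_1\|_{L^1(I,L^2)}+\|F_2\|_{L^2(I,Y')} .
\end{equation}
For any $\kappa>1/2$,
\begin{equation}\label{smo}
\|\langle x\rangle^{-\kappa}|\nabla|^{1/2}U(t)\phi\|_{L^2(\R^{n+1})}\lesssim\|\phi\|_2 .
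\end{equation}
\end{st}

We write $f(a,b,c)=(V\star a\bar b)c$ and
$$\Lambda_\gamma(a_1,\dots,a_4)=\iint|x-y|^{-\gamma}|a_1a_2|(x)\,|a_3a_4|(y)\,dx\,dy .$$
By the Hardy--Littlewood--Sobolev inequality,
\begin{equation}\label{hls}
\Lambda_\gamma\lesssim\prod\|a_i\|_{[\delta_i]}\qquad\text{if}\quad\sum\delta_i=\gamma<n ,
\end{equation}
provided $0\le\delta_i<n/2$ and at most one $\delta_i$ vanishes. By the Young inequality the same holds with $\sum\delta_i=n$ for a kernel in $L^1$. Next, $\sup_y\||x-y|^{-1}a\|_2\lesssim\|a\|_Y$, and the Schwarz inequality gives
\begin{equation}\label{YY}
\Lambda_2\lesssim\|a_i\|_Y\|a_j\|_Y\|a_k\|_2\|a_l\|_2\qquad\text{whenever }\{i,j,k,l\}=\{1,2,3,4\}.
\end{equation}

For $s=0$, and for $s=1$ if $n\ge5$, let $\cV_s$ be the set of potentials satisfying (H1) and $V\le|x|^{-2-2s}$. We shall work in the following two settings.

\smallskip
\noindent(a) $V\in\cV_s$, $\cH=\dot H^s$ and $\|u\|_{S(I)}=\|Du\|_{Z(I)}$, where $D=\nabla^s$.

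\noindent(b) $V$ satisfies (H1) and (H2), $\cH=H^1$ and $\|u\|_{S(I)}=\|u\|_{Z(I)}+\|\nabla u\|_{Z(I)}$.
\smallskip

\noindent In both of them
\begin{equation}\label{tri}
\|f(a,b,c)\|_{L^1(I,\cH)}\lesssim\|a\|_{S(I)}\|b\|_{S(I)}\|c\|_{S(I)} .
\end{equation}
In case (a) this follows from (\ref{hls}), with the factor carrying $D$ in $Z$ and the other two in $Z_{s+2/3}$, which contains $S$ by the Sobolev inequality. In case (b) we take $h>0$ and split
\begin{equation}\label{split}
V=V_0+V_1,\qquad V_0=V\wedge h,\qquad f=f_0+f_1 .
\end{equation}
Then $V_0$ is a multiple of an element of $\cV_0$, and $V_1$ has compact support. If $n\ge5$, $V_1$ is a multiple of an element of $\cV_1$. If $n\le4$, we use $V_1\in L^1$ and put one factor in $Z$ and two in $Z_{n/2-1/3}$.

A solution on $I$ will mean a function in $C(I,\cH)$ with locally finite $S$ norm which satisfies (\ref{H}). When data are given at an infinite time, the $S$ norm is required to be finite near that time.

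\begin{st}{Proposition 2.1.}
Let $\tau\in[-\infty,\infty]$ and $\phi\in\cH$. The following holds, uniformly in $V$ in case (a).

(1) There is a unique maximal solution with $\wt u(\tau)=\phi$. It conserves the $L^2$ norm if $\cH\subset L^2$ and the energy if $\cH\subset\dot H^1$. If its $S$ norm is finite up to an end of its interval, that end is infinite and $\wt u$ has a limit there. If $s=0$, $H^1$ regularity persists.

(2) For every $B$ there are $\eps_0,C>0$ with the following property. Let $\tau$ belong to the closure of $I$, let $\|v\|_{S(I)}\le B$, $i\partial_tv+\frac12\Delta v=f(v)+e$, and
$$\eps\equiv\|e\|_{L^1(I,\cH)}+\|\wt v(\tau)-\phi\|_\cH\le\eps_0 .$$
Then $u$ exists on $I$ and $\|u-v\|_{S(I)\cap L^\infty(I,\cH)}\le C\eps$.

(3) In case (a), if $\|\phi\|_\cH\le B$ and $\|U(t)\phi\|_{Z_{s+2/3}(I)}$ is small enough in terms of $B$, with $I$ as in (2), then $u$ exists on $I$ and $\|u\|_{S(I)}\lesssim1+B$.
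\end{st}

\hd{Proof.} Part (1) is the usual contraction argument based on (\ref{str}) and (\ref{tri}). The conservation laws follow by regularization, since $f(u)\in L^1_{loc}\cH$. For Part (2), cut $I$ into $O(1+B^3)$ intervals on which $\|v\|_S$ is small, and apply (\ref{str}) and (\ref{tri}) to $u-v$ on each of them. Part (3) is Part (2) with $v=U(t)\phi$. Persistence of regularity is Part (2) applied to the translates of $u$.\qed

We next state the quadratic Morawetz inequality with a source term. For $w\in H^1$ and $e\in L^2$, let $\rho=|w|^2$, $j=\im\bar w\nabla w$, $\alpha=\widehat x\star\rho$, $\beta=\sum_i\widehat x_i\star j_i$, and
\begin{gather*}
\cM(w)=\int\alpha\cdot j,\qquad \cD(w)=\sup_{y,R}R^{-3}\Big(\int_{|x-y|\le R}\rho\Big)^2,\\
\cR(w,e)=\re\langle e,2\alpha\cdot\nabla w+(\nabla\cdot\alpha)w\rangle-2\im\langle\beta w,e\rangle .
\end{gather*}
Multiplying $w$ and $e$ by $e^{-ix\cdot\xi}$ changes $j$ into $j-\xi\rho$ and $\beta$ into $\beta-\xi\cdot\alpha$. It leaves $\cR$ unchanged, and also $\cM$, because $\int\alpha\rho=0$.

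\begin{st}{Lemma 2.2.}
Let $V$ satisfy (H1), let $I$ be compact, and let $w\in C(I,H^1)$ solve $i\partial_tw+\frac12\Delta w=f(w)+e$ with $f(w),e\in L^1(I,L^2)$. Then
\begin{equation}\label{mor}
\int_I\cD(w)\,dt\lesssim\sup_I|\cM(w)|+\int_I|\cR(w,e)|\,dt .
\end{equation}
\end{st}

\hd{Proof.} The free flow contributes to $d\cM/dt$ at least $-\frac14\langle\rho,(\Delta^2|x|)\star\rho\rangle$, see \cite{CK1,GV3}. This is a positive multiple of $\int\rho^2$ if $n=3$ and of $\langle\rho,|x|^{-3}\star\rho\rangle$ if $n\ge4$, and it dominates $\cD(w)$. A source $F$ adds $2\im\bar wF$ to $\partial_t\rho$ and $\re(\bar F\nabla w-\bar w\nabla F)$ to $\partial_tj$, hence $\cR(w,F)$ to $d\cM/dt$. Since $\cR$ is continuous on $H^1\times L^2$, the integrated inequality holds at the stated regularity by mollification.

It remains to see that $\cR(w,f(w))\ge0$. If $V$ is Lipschitz with compact support, then
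$$\cR(w,f(w))=-\tfrac12\iint(\alpha(x)-\alpha(y))\cdot\nabla V(x-y)\,\rho(x)\rho(y)\,dx\,dy\ge0 ,$$
because $(\alpha(x)-\alpha(y))\cdot(x-y)\ge0$. A general $V$ is an almost everywhere limit from below of such potentials satisfying (H1), and dominated convergence applies.\qed

\section{The scale invariant classes.}

In this section we are in setting (a). Let $\cE_V(u)=\|u\|_2^2$ if $s=0$ and $\cE_V(u)=2E(u)$ if $s=1$, so that $\cE_V(u)\ge\|u\|_\cH^2$. Let $e_c$ be the supremum of the numbers $e$ such that the $S$ norms of all the solutions with $\cE_V\le e$, for all $V\in\cV_s$, have a common bound. Then $e_c>0$ by Proposition 2.1. We want to show that $e_c=\infty$, and we assume the contrary in Lemmas 3.3 to 3.7. We first construct a solution which is compact up to symmetries (Lemma 3.4), and then exclude it for $s=0$ (Lemma 3.6) and for $s=1$ (Lemma 3.7).

Let $\cG$ be the group of unitary operators on $\cH$ of the form
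$$g\phi(x)=\lambda^{n/2-s}e^{i\theta+ix\cdot\xi}\phi(\lambda(x-y)),\qquad\text{with }\xi=0\text{ if }s=1 .$$
It acts on potentials by $gV=\lambda^{2+2s}V(\lambda\,\cdot)$. This preserves $\cV_s$, $\cE$ and the $S$ norms of the corresponding solutions. If $g_k$ leaves every compact subset of $\cG$, then $g_k\to0$ weakly.

By the Helly theorem, any sequence in $\cV_s$ has a subsequence converging almost everywhere in $\cV_s$. We write $V_k\to V$ for that convergence, and $f_k$ for the nonlinearity with potential $V_k$. By dominated convergence,
\begin{equation}\label{dom}
f_k(v)\to f(v)\quad\text{in }L^1(I,\cH)\qquad\text{for each }v\in S(I).
\end{equation}

We use one fact from the linear profile decompositions of \cite{BV} for $s=0$ and \cite{Ke} for $s=1$. {\it If $\phi_k$ is bounded in $\cH$ and $U(t)\phi_k$ does not tend to zero in $Z_{s+2/3}(\R)$, then a subsequence of $U(-\tau_k)g_k\phi_k$ has a nonzero weak limit, for suitable $g_k\in\cG$ and $\tau_k\in\R$.} It is proved there for the norm of $L^{2(n+2)/(n-2s)}(\R^{n+1})$. The present form follows by interpolation with the bounds in $L^qL^{[s+2/q]}$, $2\le q\le\infty$.

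\begin{st}{Lemma 3.1.}
Let $\gamma=2+2s$, and consider four sequences bounded in $L^\infty L^2$, $Z$, $Z_{s+2/3}$, $Z_{s+2/3}$ respectively. Suppose that one of the last three is constant and that another of the four tends to zero in $L^2_{loc}(\R^{n+1})$. Then $\int\Lambda_\gamma\,dt\to0$, for any order of the arguments. If $s=1$, the analogous statement holds without time for four sequences bounded in $L^{[1]}$.
\end{st}

\hd{Proof.} By (\ref{hls}) and density, we may take the constant factor bounded and compactly supported. Changing its exponent in (\ref{hls}) by $\pm\kappa$, with $\kappa$ small, shows that the regions $|x-y|<1/R$ and $|x-y|>R$ contribute $O(R^{-\kappa})$. In the remaining region the kernel is bounded and $t,x,y$ stay in bounded sets. There the time integrand is at most a constant times the product of the local $L^2$ norms of the other three factors. That product is bounded in $L^{3/2}_t$ and tends to zero in measure. The last statement is proved in the same way.\qed

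\begin{st}{Lemma 3.2.}
Let $z_k$ be global solutions with potentials $V_k\to V$, bounded in $S(\R)\cap L^\infty\cH$. Let $\tau_k\to\tau\in[-\infty,\infty]$ and $\wt z_k(\tau_k)\rightharpoonup\phi$. Then the solution $z$ with potential $V$ and $\wt z(\tau)=\phi$ belongs to $S(\R)$, and along a subsequence $z_k\to z$ and $Dz_k\to Dz$ in $L^2_{loc}(\R^{n+1})$.
\end{st}

\hd{Proof.} By (\ref{tri}), the functions $\wt z_k$ have uniformly bounded variation in $\cH$. Along a subsequence, $z_k(t)$ therefore converges weakly for every $t$, to a function $z\in S(\R)\cap L^\infty\cH$. Hence $P_NDz_k\to P_NDz$ in $L^2_{loc}$. By (\ref{smo}) and the Duhamel formula,
$$\|\langle x\rangle^{-1}(1-P_N)Dz_k\|_{L^2(\R^{n+1})}\lesssim N^{-1/2}.$$
Thus $Dz_k\to Dz$ in $L^2_{loc}$. If $s=1$, also $z_k\to z$ in $L^2_{loc}$ by the Rellich theorem.

Let $\psi\in L^2$. We apply Lemma 3.1 with the constant factor $U(t)\psi\in Z$, the factor carrying $D$ being put in $L^\infty L^2$. Together with (\ref{dom}) it gives
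$$\int|\langle U(t)\psi,Df_k(z_k)-Df(z)\rangle|\,dt\to0 .$$
We can therefore pass to the limit in the integral equation.\qed

\begin{st}{Lemma 3.3.}
Let $u_k$ be solutions with potentials $V_k\in\cV_s$ and $\limsup\cE_{V_k}(u_k)\le e_c$, whose $S$ norms on each side of $t=0$ tend to infinity or are infinite. Then a subsequence of $g_ku_k(0)$ converges in $\cH$, for suitable $g_k\in\cG$.
\end{st}

\hd{Proof.} By Proposition 2.1, part (3), the fact quoted above applies to $u_k(0)$. We apply $g_k$, move the initial time to $\tau_k$ and extract a subsequence. We then have $V_k\to V$, $\tau_k\to\tau$ and
$$\wt u_k(\tau_k)=\phi+r_k,\qquad\phi\ne0,\qquad r_k\rightharpoonup0 .$$
If $r_k\to0$ along a subsequence, then $\tau$ is finite, for otherwise part (3) of Proposition 2.1 would bound $u_k$ on one side of $\tau_k$. The lemma follows in that case.

Suppose that $\|r_k\|_\cH\ge c>0$. We have
$$\cE_{V_k}(u_k)=\cE_{V_k}(U(\tau_k)\phi)+\cE_{V_k}(U(\tau_k)r_k)+o(1).$$
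For the potential energy when $s=1$, this follows from Lemma 3.1 if $\tau$ is finite, and from $\|U(\tau_k)\phi\|_{[1]}\to0$ otherwise. Both terms on the right are therefore eventually below a fixed number less than $e_c$. The solutions $v_k,z_k$ with potential $V_k$ and $\wt v_k(\tau_k)=\phi$, $\wt z_k(\tau_k)=r_k$ are then global and bounded in $S(\R)$. By Lemma 3.2, the solution $v$ with potential $V$ and $\wt v(\tau)=\phi$ belongs to $S(\R)$, and $z_k,Dz_k\to0$ in $L^2_{loc}$. Lemma 3.1, duality and (\ref{dom}) give
$$f_k(v+z_k)-f(v)-f_k(z_k)\to0\quad\text{in }L^1(\R,\cH).$$
Since $\wt v(\tau_k)\to\phi$, Proposition 2.1, part (2), applied to $v+z_k$ bounds $u_k$ in $S(\R)$. This is a contradiction.\qed

We call {\it critical} a maximal solution defined at $t=0$, with $V\in\cV_s$ and $\cE_V\le e_c$, whose $S$ norm is infinite on both sides of $0$. We cut its interval into $J_k=[t_k,t_{k+1}]$, $k\in\mathbb Z$, with $t_0=0$ and $\|u\|_{S(J_k)}=1$. Its {\it scales} are the numbers $N_k=|J_k|^{-1/2}$.

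\begin{st}{Lemma 3.4.}
(1) There is a compact set $\cK\subset\cH\setminus\{0\}$ such that any critical solution has the form
\begin{equation}\label{ap}
u(t,x)=N_k^{n/2-s}e^{ix\cdot\xi_k}\psi\big(t,N_k(x-y_k-t\xi_k)\big),\qquad\psi(t)\in\cK,\quad t\in J_k,
\end{equation}
with $N_{k+1}\sim N_k$ and $|\xi_{k+1}-\xi_k|\lesssim N_k$, and with $\xi_k=0$ if $s=1$.

(2) Given a critical solution and integers $k_j$, there is a critical solution whose scales are the limits of $N_{k_j+k}/N_{k_j}$ along a subsequence.

(3) There is a critical solution with $N_k\le1$ for all $k\ge0$, and there is one with $N_k\ge1$ for all $k\ge0$.
\end{st}

\hd{Proof.} By (\ref{dom}) and Proposition 2.1, solutions depend continuously on the pair $(V,u(0))$, on any interval where the limit has finite $S$ norm. Hence a limit of pairs as in Lemma 3.3 is critical. Such pairs exist by the definition of $e_c$, after a time translation which halves the $S$ norm. Thus critical solutions exist.

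{\bf Part (1).} Fix a Gaussian $\phi_0$ and let $m(\phi)=\sup_g|\langle g\phi,\phi_0\rangle_\cH|$. This function is continuous, invariant under $\cG$, and positive for $\phi\ne0$. Let $\mathcal C$ be the closed set of critical pairs with $|\langle\phi,\phi_0\rangle_\cH|\ge m(\phi)/2$. Every critical pair belongs to $\cG\mathcal C$.

The set $\mathcal C$ is sequentially compact. Indeed, for a sequence in $\mathcal C$, Lemma 3.3 gives $g_k\phi_k\to\phi\ne0$ along a subsequence. Then $\langle g_k\phi_k,g_k\phi_0\rangle_\cH$ stays away from zero, so that $g_k$ stays in a compact set.

The time $t_1$ is a continuous function of the critical pair, since the $S$ norm increases strictly with the interval. Thus $t_1\sim1$ on $\mathcal C$, and the values on $[0,t_1]$ of the solutions issued from $\mathcal C$ form a compact set not containing $0$. Applying this to $(V,u(t_k))$ gives (\ref{ap}), after enlarging that set by phases and bounded dilations. Finally $g\cK\cap\cK\ne\emptyset$ confines $g$ to a compact set. Comparing the two representations of $u(t_{k+1})$ gives the remaining statements.

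{\bf Part (2).} Normalize the pairs $(V,u(t_{k_j}))$ so that they lie in $\mathcal C$, take a limit and rescale it. Each $t_k$ is continuous in the pair.

{\bf Part (3).} Let $k_j$ maximize, or minimize, $N_k$ over $|k|\le j$. At least $j$ of those indices lie on one side of $k_j$. Apply Part (2), and reverse time if necessary.\qed

We now take $s=0$ and fix a critical solution. A {\it block} is an interval $I=J_a\cup\dots\cup J_b$. We put $K(I)=N_a+\dots+N_b$ and $\xi_I=\xi_a$, so that $|\xi_k-\xi_I|\lesssim K(I)$ for $a\le k\le b$. For any $\lambda>0$, a block can be cut into at most $1+2K(I)/\lambda$ blocks, each of which is a single $J_k$ or satisfies $K\le\lambda$. On a single $J_k$ we have $\|u\|_{X(J_k)}\lesssim1$. Let
$$h_N=(1-P_N^{\xi_I})u,\qquad\sigma(N)=\|h_N\|_{L^\infty(I,L^2)},\qquad A(N)=\|h_N\|_{L^2(I,Y)} .$$
By (\ref{ap}), $\sigma(N)\to0$ as $N/K(I)\to\infty$, uniformly in $I$. The next lemma is our version of the long time Strichartz estimate of \cite{Do,MMRZ}.

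\begin{st}{Lemma 3.5.}
There is $C_*$ such that for any block $I$, any $N\ge C_*K(I)$ and any $\eta>0$, one has $|\xi_k-\xi_I|\le N/1000$ on $I$, $A(N)\lesssim1$, and
\begin{equation}\label{lts}
\begin{split}
\sigma(N)+A(N)\le{}&C\inf_I\|h_N(t)\|_2+C\big(\eta+\sigma(N/8)\big)A(N/8)\\
&+C_\eta\,(K(I)/N)^{1/2}\sigma(N/64).
\end{split}
\end{equation}
\end{st}

\hd{Proof.} The first statement holds for large $C_*$, and it is all we need for (\ref{lts}). Let $h=h_{N/8}$. The spectrum of $f(u-h)$ lies within $3N/4$ of $\xi_I$, so that
\begin{equation}\label{hi}
(1-P_N^{\xi_I})f(u)=(1-P_N^{\xi_I})\big(f(u)-f(u-h)\big).
\end{equation}
We estimate this in $L^2Y'$ and use (\ref{str}). By (\ref{YY}), the terms with at least two factors $h$ are $O(\sigma(N/8)A(N/8))$. In the others we write $u=b+r$, where $b$ is obtained by restricting $\psi$ in (\ref{ap}) to the set where $|x|+|\psi|\le R$. For $R=R(\eta)$ large, $\|r(t)\|_2\le\eta$, and the terms containing $r$ are $O(\eta A(N/8))$.

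There remain the terms with factors $b,b,h$. On $J_k$ we use the symmetries to reduce to $N_k=1$, $\xi_k=y_k=0$. Then $V\star|b|^2\le C_\eta\langle x\rangle^{-2}$. Since $\langle x\rangle^{-5/4}\in L^n$ and $|x|^{-2}\in L^1_{loc}$, each of those terms has $Y'$ norm at most $C_\eta\|\langle x\rangle^{-3/4}h\|_2$. In those variables the spectrum of $h$ lies in $|\zeta|\ge N/(10N_k)$. By (\ref{smo}) and the Duhamel formula, their norm in $L^2(J_k,Y')$ is at most
$$C_\eta(N_k/N)^{1/2}\Big(\|h(t_k)\|_2+\|(1-P_{N/8}^{\xi_I})f(u)\|_{L^1(J_k,L^2)}\Big)\lesssim C_\eta(N_k/N)^{1/2}\sigma(N/64).$$
The last step uses (\ref{hi}) at frequency $N/8$, and (\ref{YY}) with $h_{N/64}$ in $L^2$. Summing the squares over $k$ gives (\ref{lts}).

Fix a block $I_0$, and let $B<\infty$ be the supremum of $A(N)$ over all blocks $I\subset I_0$ and all $N\ge C_*K(I)$. Such an $I$ can be cut into at most $65$ blocks $I'$ which are single or satisfy $C_*K(I')\le N/32$. On the latter,
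$$h_{N/8}=(1-P^{\xi_I}_{N/8})(1-P_{N/32}^{\xi_{I'}})u .$$
Hence $A(N/8)\le C(1+B)$, with $C$ independent of $C_*$. Taking $\eta$ small and then $C_*$ large in (\ref{lts}) yields $B\le C+B/2$.\qed

\begin{st}{Lemma 3.6.}
There is no critical solution for $s=0$.
\end{st}

\hd{Proof.} By Lemma 3.4 we may assume that $N_k\le1$ for $k\ge0$.

\hd{The case $\sum_{k\ge0}N_k<\infty$.} Then $N_k\to0$ and $\xi_k\to\xi_\infty$. Let $K=\sum_{k\ge a}N_k$, and let $b\to\infty$ in Lemma 3.5. The infimum in (\ref{lts}) disappears. The function $\Phi=\sigma+A$ is bounded for $N\ge C_*K$, and for $N/K$ large enough it satisfies
$$\Phi(N)\le2^{-14}\big(\Phi(N/8)+\Phi(N/64)\big).$$
By iteration $\Phi(N)\lesssim(K/N)^2$, uniformly in $a$. Therefore $\|(\nabla-i\xi_\infty)u(t_a)\|_2\lesssim K$, which tends to zero as $a\to\infty$. By the Hardy inequality, the conserved energy of the Galilean transform of $u$ with velocity $-\xi_\infty$ vanishes. Thus $u=0$, which is absurd.

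\hd{The case $\sum_{k\ge0}N_k=\infty$.} Let $I=J_0\cup\dots\cup J_b$, $K=K(I)$ and $N=64C_*K$, and let $b\to\infty$. Since $N_k\le1$, (\ref{ap}) gives $\sigma(N/512)\to0$. By (\ref{lts}) at frequency $N/8$, where $\eta$ is arbitrary,
\begin{equation}\label{A0}
A(N/8)\to0 .
\end{equation}
Put $P=P_N^{\xi_I}$, $P'=P_{N/8}^{\xi_I}$, $w=Pu$, $\ell=P'u$ and $h=u-\ell$. On $J_k$ let $w^\flat=e^{-ix\cdot\xi_k}w$ and $d(t)=\|\nabla w^\flat(t)\|_Y$. By (\ref{ap}), for large $b$,
\begin{equation}\label{lo}
\int_I\cD(w)\,dt\gtrsim\sum_kN_k^3|J_k|=K,\qquad\sup_I|\cM(w)|\lesssim\sup_I\|\nabla w^\flat\|_2=o(N).
\end{equation}
For a dyadic $M$, cut $I$ into $O(1+K/M)$ blocks $I'$ which are single or satisfy $C_*K(I')\le M/8$. On the latter $\|Q_Mw^\flat\|_Y\lesssim\|(1-P_{M/8}^{\xi_{I'}})u\|_Y$. Lemma 3.5 gives
\begin{equation}\label{d}
\|d\|_{L^2(I)}\lesssim\sum_{M\le8N}M(1+K/M)^{1/2}\lesssim N .
\end{equation}
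We apply Lemma 2.2 with $e=Pf(u)-f(w)$, and we claim that
\begin{equation}\label{R}
|\cR(w,e)|\lesssim d\,\|h\|_Y+N\|h\|_Y^2 .
\end{equation}
Together with (\ref{A0})--(\ref{d}) this gives $K=o(N)$, a contradiction.

\hd{Proof of (\ref{R}).} At a fixed time we may assume that $\xi_k=0$, by the invariance of $\cR$. Then $|\xi_I|\le N/1000$. Since $Pf(\ell)=f(\ell)$ and $w=\ell+Ph$, each term of $e$ contains $h$ or $Ph$. Furthermore $P'e=P'(f(u)-f(w))$, and $P'$ annihilates the terms with factors $u-w,\ell,\ell$. Each remaining term of $P'e$ contains $u-w=(1-P)h$ and a second factor $h$ or $Ph$. By (\ref{YY}),
$$\|e\|_{Y'}\lesssim\|h\|_Y,\qquad\|P'e\|_2\lesssim\|h\|_Y^2 .$$
From $\|Q_Mw\|_Y\lesssim M\wedge(d/M)$ we get $\|w\|_Y\lesssim d^{1/2}$. We also have $\|\nabla w\|_2\lesssim N$, and $\||x-y|^{-1}w\|_2\lesssim\|w\|_Y$. Therefore
$$\|\alpha\|_\infty\lesssim1,\qquad\|\nabla\alpha\|_\infty\lesssim d^{1/2},\qquad\|\beta\|_\infty\lesssim N,\qquad\|\nabla\beta\|_\infty\lesssim Nd^{1/2} .$$
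The first term of $\cR$ is thus $O(d\|h\|_Y)$. For the second one, the symbol of $P'$ equals $1$ at the origin, so that $\|(1-P')(\beta w)\|_Y\lesssim N^{-1}\|\nabla(\beta w)\|_Y\lesssim d$. Hence
$$|\langle\beta w,e\rangle|\lesssim\|\beta w\|_2\|P'e\|_2+\|(1-P')(\beta w)\|_Y\|e\|_{Y'}\lesssim N\|h\|_Y^2+d\|h\|_Y .$$
\qed

For $s=1$ we follow the scheme of \cite{KV}, and show that a suitable critical solution has finite mass.

\begin{st}{Lemma 3.7.}
There is no critical solution for $s=1$.
\end{st}

\hd{Proof.} Let $u$ be critical on $(T_-,T_+)$. Then $\wt u(t)\rightharpoonup0$ as $t\to T_\pm$. This is clear from (\ref{ap}) along sequences on which $N_k$ tends to $0$ or $\infty$. Along a sequence on which $N_k\sim1$, one has $|t|\to\infty$, and $\|U(-t)u(t)\|_{[1]}\to0$ by compactness and dispersion. Thus, as weak limits,
\begin{equation}\label{duh}
u(t)=i\int_t^{T_+}U(t-t')f(u(t'))\,dt'=-i\int_{T_-}^tU(t-t')f(u(t'))\,dt' .
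\end{equation}

\hd{Reduction to scales bounded below.} By (\ref{hls}), $f(u)$ is bounded in $L^{[-1]}$. If $T_+<\infty$, then $\|P_Nu(t)\|_2\lesssim N(T_+-t)$, while $\|(1-P_N)u(t)\|_2\lesssim1/N$. Hence $\|u(t)\|_2^2\lesssim T_+-t$, which contradicts the conservation of mass. So every critical solution is global, and $\sum_{k\ge0}N_k^{-2}=\infty$.

Take one with $N_k\ge1$ for $k\ge0$, and let $\mu_k=\inf_{l\ge k}N_l$. This nondecreasing sequence satisfies $\sum\mu_k^{-2}=\infty$. For each $j$ there is therefore $k\ge0$ with $\mu_{k+j}\le2\mu_k$. Choose $k_j\ge k+j$ with $N_{k_j}\le2\mu_{k+j}$. Then $N_l\ge N_{k_j}/4$ for all $l\ge k_j-j$. By Lemma 3.4, part (2), we may assume that $N_k\ge1/4$ for all $k\in\mathbb Z$. For any $\eta>0$ there is then a dyadic $M_0$ with $\|\nabla P_{M_0}u(t)\|_2\le\eta$ for all $t$. In the next two steps all norms include a supremum over $t\in\R$.

\hd{Estimate in $L^{[9/10]}$.} By the dispersive and Bernstein inequalities, $U(t)$ maps $L^{[-\delta]}$ to $L^{[\delta]}$ with norm $O((N^2\wedge|t|^{-1})^\delta)$ on functions with spectrum in $|\zeta|\le2N$. So (\ref{duh}) gives
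$$\|u_N\|_{[3/2]}\lesssim N\|Q_Nf(u)\|_{[-3/2]} .$$
Since $Q_Nf(P_{N/16}u)=0$, we have for $N\le M_0$
$$Q_Nf(u)=Q_N\big(f(u)-f(P_{M_0}u)\big)+\sum_{N/16<M\le M_0}Q_N\big(f(P_Mu)-f(P_{M/2}u)\big).$$
Let $b(M)=\sum_{N\le M}\|u_N\|_{[3/2]}$, which is $O(M^{1/2})$. We use (\ref{hls}) with exponents $(1/2,1,1)$ in the first term and $(0,3/2,1)$ in the others, the first exponent going to $(1-P_{M_0})u$ and to $u_M$ respectively. This gives
$$\|u_N\|_{[3/2]}\le C(M_0)N+C\eta^2N\sum_{N/16<M\le M_0}M^{-1}b(M).$$
For $\eps>0$, the finite number $y_\eps=\sup_{M\le M_0}b(M)M^{-1/2}(M+\eps)^{-1/4}$ therefore satisfies $y_\eps\le C(M_0)+C\eta^2y_\eps$. We fix $\eta$ small and let $\eps\to0$, and obtain $\|u_N\|_{[3/2]}\lesssim N^{3/4}$ for $N\le M_0$. Interpolation with $\|u_N\|_2\lesssim1/N$ gives $\|u_N\|_{[9/10]}\lesssim N^{1/20}\wedge N^{-1/10}$. So $u$ is bounded in $L^{[9/10]}$.

\hd{Estimate in $L^2$.} We take the scalar product of the two expressions (\ref{duh}) for $u_N$. Since $2<11/5<n/2$,
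$$\|u_N\|_2^2\lesssim\int_0^\infty\tau\,(N^2\wedge\tau^{-1})^{11/5}d\tau\ \|Q_Nf(u)\|^2_{[-11/5]}\lesssim N^{2/5}\|Q_Nf(u)\|^2_{[-11/5]} .$$
Applying (\ref{hls}) with exponents $(0,9/10,9/10)$ to $f(u)-f(P_{N/16}u)$, we find
$$\|u_N\|_2\lesssim N^{1/5}\sum_{M>N/16}\|u_M\|_2 .$$
Six iterations starting from $\|u_N\|_2\lesssim1/N$ give $\|u_N\|_2\lesssim N^{1/5}\log(2/N)$ for $N\le1$. Thus $\sum_N\sup_t\|u_N(t)\|_2<\infty$.

\hd{Conclusion.} Now $u$ is bounded and continuous in $H^1$, and $f(u)\in L^1_{loc}\dot H^1\cap L^\infty\dot H^{-1}\subset L^1_{loc}L^2$. On $J_k$ we have $\cD(u)\gtrsim N_k^{-1}$, so that Lemma 2.2 gives $\sum N_k^{-3}<\infty$. Hence $N_k\to\infty$, and $\|u_N(t)\|_2\to0$ as $t\to\infty$ for each $N$. By the previous step $\|u(t)\|_2\to0$, which contradicts the conservation of mass.\qed

Lemmas 3.4, 3.6 and 3.7 show that $e_c=\infty$. A constant factor in $V$ can be absorbed in $u$, and we have proved the following.

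\begin{st}{Proposition 3.1.}
Let $s=0$ and $n\ge3$, or $s=1$ and $n\ge5$. Let $V$ satisfy (H1) and $V\le C_0|x|^{-2-2s}$. For any $u_0\in\dot H^s$, the solution of (\ref{H}) with $u(0)=u_0$ is global, and $\|\nabla^su\|_{Z(\R)}$ is bounded in terms of $n$, $C_0$ and $\|u_0\|_{\dot H^s}$ only.
\end{st}

\section{Scattering theory I. The critical range.}

We return to setting (b). We compare the solution with the flow of $V_1$ in $\dot H^1$ and with the flow of $V_0$ in $L^2$. Each comparison needs the other one, and the Morawetz inequality provides the smallness which closes the argument. This yields our first main result.

\begin{st}{Proposition 4.1.}
Let $n\ge3$ and let $V$ satisfy (H1) and (H2).

(1) For any $u_0\in H^1$ with $\|u_0\|_{H^1}\le R$, the solution of (\ref{H}) with $u(0)=u_0$ is global, scatters, and satisfies
\begin{equation}\label{main}
\|u\|_{X(\R)}+\|\nabla u\|_{X(\R)}+\|f(u)\|_{L^1(\R,H^1)}\le C(V,R).
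\end{equation}

(2) The wave operators $\Omega_\pm$ are bijections of $H^1$. They and their inverses are Lipschitz on bounded sets.
\end{st}

\hd{Proof. Part (1).} By Proposition 2.1, (\ref{str}) and (\ref{tri}), it suffices to bound $\|u\|_{S(I)}$ on compact intervals of existence. By the conservation laws and Lemma 2.2,
\begin{equation}\label{apri}
\|u\|_{L^\infty H^1}+\int\cD(u)\,dt\le R'=R'(V,R).
\end{equation}
We use the splitting (\ref{split}), with $h=1$ if $n\ge5$. If $n\le4$, we take $h$ so large that $\|V_1\|_1R'^2$ is small.

\hd{Estimate of the gradient.} We claim that there is a function $F$ such that
\begin{equation}\label{F}
\|u\|_{Z(I)}\le B\quad\Longrightarrow\quad\|u\|_{S(I)}+\|u\|_{X(I)}\le F(B).
\end{equation}
By subdivision we may assume that $\|u\|_{Z(I)}\le\eta$ with $\eta$ small. Then $\|\nabla f_0(u)\|_{L^1L^2}\le C_h\eta^2\|\nabla u\|_Z$. If $n\le4$, the quantity $y=\|u\|_{S(I)}$ satisfies
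$$y\le CR'+C_h\eta^2y+C\|V_1\|_1y^3,$$
and we conclude by continuity. If $n\ge5$, let $B_1$ be the bound of Proposition 3.1 for $V_1$ and data of $\dot H^1$ norm at most $R'$. On any initial part of $I$ where $\|\nabla u\|_Z\le B_1+2$, $u$ solves the equation with potential $V_1$ up to an error $O(\eta^2)$ in $L^1\dot H^1$. Proposition 2.1, part (2), improves the bound to $B_1+1$. By continuity it holds on $I$, and (\ref{F}) follows.

\hd{Estimate of $f_1(u)$.} Let $3\delta=n\wedge(9/2)$, so that $2/3<\delta<(5/3)\wedge((n+1)/3)$. Since $V_1\in L^1$ and $V_1\lesssim|x|^{-9/2}$, we have $\|f_1(u)\|_{L^1L^2}\lesssim\|u\|^3_{Z_\delta}$. By the Bernstein and H\"older inequalities,
$$\|(1-P_N)u\|_{Z_\delta}\lesssim N^{\delta-5/3}\|\nabla u\|_Z,\qquad\|P_Nu\|_{Z_{(n+1)/3}}\lesssim\|u\|_{L^2L^{[1]}}^{1/3}\|P_Nu\|_{L^4L^\infty}^{2/3},$$
and $\|P_Nu\|_\infty^4\le C_N\cD(u)$. We take $N$ large and interpolate the second estimate with the $Z$ norm. In view of (\ref{F}), for any $B$ and $\eps>0$ there is $\eta'>0$ such that
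\begin{equation}\label{f1}
\|u\|_{Z(I)}\le B,\quad\int_I\cD(u)\,dt\le\eta'\quad\Longrightarrow\quad\|f_1(u)\|_{L^1(I,L^2)}\le\eps .
\end{equation}

\hd{Estimate in $Z$.} Let $B_0$ be the bound of Proposition 3.1 for $V_0$ and data of $L^2$ norm at most $R$. Take $B=B_0+2$ and $\eps$ small in terms of $B$. On an interval as in (\ref{f1}), Proposition 2.1, part (2), with potential $V_0$ gives $\|u\|_{Z(I)}\le B_0+1$. By continuity, that bound holds on every interval with $\int_I\cD(u)\,dt\le\eta'$. By (\ref{apri}), at most $1+R'/\eta'$ such intervals are needed, and (\ref{F}) completes the proof.

\hd{Part (2).} For $u_+\in H^1$, Proposition 2.1 gives a unique solution near $+\infty$ with $\wt u(+\infty)=u_+$. By Part (1) it is global, and every solution is obtained in this way. Since $2\cP(u)\le\|u\|_2\|f(u)\|_2$ is integrable in time, $\|\nabla u_+\|_2^2=2E(u)$, and also $\|u_+\|_2=\|u_0\|_2$. Hence $\Omega_+$ and its inverse are bounded on bounded sets. They are Lipschitz there by (\ref{main}) and Proposition 2.1, part (2). The same applies to $\Omega_-$.\qed

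The class of potentials cannot be enlarged if one wants to keep (\ref{main}).

\begin{st}{Proposition 4.2.}
Let $V$ satisfy (H1). Assume that each $u_0$ in some ball of $H^1$ centred at $0$ gives rise to a global $H^1$ solution which conserves mass and energy, and that $E(u_0)+\|f(u)\|_{L^1(\R,L^2)}$ is bounded on that ball. Then $V$ satisfies (H2).
\end{st}

\hd{Proof.} Write $V(x)=v(|x|)$, and fix a small nonzero $\phi\in C_0^\infty(\{|x|<1/4\})$. For $r\le1$, the energy of $r^{1-n/2}\phi(x/r)$ is at least $c\,r^4v(r)$. This proves (H2) near the origin.

Suppose that $r^2v(r)$ is unbounded at infinity. We can then find $R\to\infty$ such that $\lambda=R^2v(R)\to\infty$ and $r^2v(r)\le2\lambda$ on $[1,R]$. Let $\eps=\lambda^{-1/8}$ and $u_0=\eps R^{-n/2}\phi(x/R)$. Then $u_0\to0$ in $H^1$, and $E(u_0)\lesssim\eps^4\lambda R^{-2}$. The mass weighted by a smooth cutoff at scale $R$ varies at a rate $O(R^{-1}\|u\|_2\|\nabla u\|_2)=O(\eps^3\lambda^{1/2}R^{-2})$. Half of the mass therefore stays in $|x|\le R/2$ during a time $cR^2\eps^{-1}\lambda^{-1/2}$. During that time $\|f(u)\|_2\gtrsim\eps^3v(R)$. Hence $\|f(u)\|_{L^1L^2}\gtrsim\eps^2\lambda^{1/2}\to\infty$.\qed

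\section{Scattering theory II. Short range powers.}

In this section $V=|x|^{-\gamma}$ with $1<\gamma<2$. By Propositions 2.1--2.3 of \cite{GV}, the Cauchy problem is globally well posed in $H^1$, with conservation of mass and energy. By Proposition 4.2 the estimate (\ref{main}) fails, and another method is needed. We show that $\wt u(t)$ always has a weak limit (Lemma 5.1), which is generically a strong one (Proposition 5.1). For symmetric data we show that mass can be lost only at zero frequency (Lemma 5.3). We then bound the time which that mass can spend in a ball (Lemma 5.5), and compare it with the flux through the boundary (Proposition 5.2). By time reversal it is enough to consider $t\to+\infty$. We use the norm $\|u\|_{H^1}^2=\|u\|_2^2+\|\nabla u\|_2^2$.

\begin{st}{Lemma 5.1.}
For any $u_0\in H^1$, $\wt u(t)$ has a weak limit $u_+$ in $H^1$. The function $u_0\mapsto\|u_+\|_{H^1}$ is lower semicontinuous on $H^1$.
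\end{st}

\hd{Proof.} Let $\psi$ be a Schwartz function and $1<\delta<\gamma\wedge(3/2)$. By (\ref{hls}),
$$|\partial_t\langle\psi,\wt u\rangle|\lesssim\|U(t)\psi\|_{[\delta]}\|u\|^3_{[(\gamma-\delta)/3]}\le C(\psi,\|u_0\|_{H^1})\,t^{-\delta}.$$
So $\langle\psi,\wt u(t)\rangle$ converges uniformly on bounded sets of data, and its limit is continuous in $u_0$.\qed

\begin{st}{Proposition 5.1.}
Let $n\ge3$ and $1<\gamma<2$. The solution of (\ref{H}) scatters for all $u_0$ in a dense $G_\delta$ subset of $H^1$.
\end{st}

\hd{Proof.} The function $d(u_0)=\|u_0\|_2^2+2E(u_0)-\|u_+\|_{H^1}^2$ is nonnegative and upper semicontinuous, so that its zero set is a $G_\delta$. On that set $\|\wt u(t)\|_{H^1}\le\|u_+\|_{H^1}$, and the convergence is strong.

It remains to see that $d=0$ on $\Sigma$. This is contained in \cite{MT}, following \cite{BGTV}, and we give the short argument. For $u_0\in\Sigma$ it is known \cite{HT,MT} that $\wt u(t)\to u_+$ in $L^2$ and that
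$$\|(x/t+i\nabla)u(t)\|_2^2+\cP(u(t))\le Ct^{-\gamma},\qquad t\ge1 .$$
With $b=(|x|/t-R)\vee0$, the local conservation of mass gives
$$\big|\partial_t\|bu\|_2\big|\le t^{-1}\|(x/t+i\nabla)u\|_2\le Ct^{-1-\gamma/2}.$$
Hence $\limsup_t\|bu\|_2\to0$ as $R\to\infty$. The densities $t^n|u(t,ty)|^2$ converge in $L^1$ to $|\widehat u_+(y)|^2$, and their second moments therefore converge too. Thus $2E=\lim\|\nabla u\|_2^2=\lim\|xu/t\|_2^2=\|\nabla u_+\|_2^2$.\qed

We now fix a compact subgroup $\Gamma$ of $O(n)$ with the following property.

\smallskip
\noindent(H3) Every orbit of $\Gamma$ in $\R^n\setminus\{0\}$ has dimension at least $3$.
\smallskip

\noindent This forces $n\ge4$. Examples are $O(n)$, the products $O(n_1)\times\dots\times O(n_k)$ with all $n_i\ge4$, and the three dimensional group of unit quaternions when $4$ divides $n$. We fix $u_0\in H^1$ invariant under $\Gamma$, so that $u(t)$ is invariant for all $t$. Constants may depend on $u_0$. We write $r=|x|$, $\rho=|u|^2$, $W=V\star\rho$, and at each time we define, for $L>0$,
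\begin{gather*}
\omega(r)=\int(r\vee|y|)^{-2-\gamma}\rho(y)\,dy,\qquad\theta_L(r)=1\wedge(r/L),\qquad\Theta_L=\langle x/L\rangle^{-3},\\
\|g\|_L^2=\int r\,\theta_L\,\omega\,|g|^2dx .
\end{gather*}
The function $\omega$ is nonincreasing, and $r^{2+\gamma}\omega$ is nondecreasing and bounded. By the Hardy inequality, $r^2\omega\lesssim\langle x\rangle^{-\gamma}$.

Let $\varphi\ge0$ be a radial Schwartz function of integral one, with $\widehat\varphi\ge0$ supported in the unit ball. Let
$$a_L=|x|\star L^{-n}\varphi(\cdot/L),\qquad A_L=-i\big(\nabla a_L\cdot\nabla+\tfrac12\Delta a_L\big).$$
The function $a_L$ is radial and convex, with spectrum in $|\zeta|\le1/L$. From $\nabla^2|x|=r^{-1}(1-\widehat x\otimes\widehat x)$ and $\Delta^2|x|=-(n-1)(n-3)r^{-3}$ one gets
$$a_L'\sim\theta_L,\qquad|\Delta a_L|\lesssim L^{-1},\qquad\nabla^2a_L\gtrsim L^{-1}\Theta_L,\qquad\Delta^2a_L\le0 .$$
The symmetry is used only in the next lemma.

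\begin{st}{Lemma 5.2.}
One has $W\lesssim\langle x\rangle^{-\gamma}$, $|\nabla W|\lesssim r\omega$, and
\begin{gather}
|W(x)-W(y)|\lesssim|x-y|\,(|x|+|y|)\,\omega(|x|)^{1/2}\omega(|y|)^{1/2},\label{diff}\\
-\int\rho\,\nabla a_L\cdot\nabla W\gtrsim\|u\|_L^2\gtrsim L^{-1-\gamma}\Big(\int_{r\le L}\rho\Big)^2 .\label{coer}
\end{gather}
\end{st}

\hd{Proof.} Let $dg$ be the normalized Haar measure. The maps $g\mapsto gy$, $|y|=1$, have rank at least $3$. By compactness of $\Gamma\times S^{n-1}$, the set $\{g:|x-gy|\le\eps|y|\}$ has measure $O(\eps^3)$, uniformly in $x$ and $y\ne0$. Moreover $\int gy\,dg=0$, since that vector is fixed by $\Gamma$.

In the integrals defining $W$ and $\nabla W$ we may average the kernel over the orbit of $y$. Since $1+\gamma<3$, we have $\int|x-gy|^{-\kappa}dg\lesssim(r\vee|y|)^{-\kappa}$ for $\kappa=\gamma$ and $\kappa=1+\gamma$. This gives $W\lesssim r^{-\gamma}$, while $W\lesssim1$ by the Hardy inequality. It also bounds the part $|y|\le2r$ of $\nabla W$ by $Cr\omega$. For $|y|>2r$ we subtract $\int\nabla V(-gy)\,dg=0$, and the averaged kernel is $O(r|y|^{-2-\gamma})$. So $|\nabla W|\lesssim r\omega$.

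For (\ref{diff}), let $|y|\le|x|$. Join $y$ to $|x|\widehat y$ by a radius, and then to $x$ by an arc of length $O(|x-y|)$. The arc contributes $O(|x-y||x|\omega(|x|))$. On the radius we use
$$\omega(\tau)\le\omega(|y|)^{1/2}\omega(|x|)^{1/2}(|x|/\tau)^{1+\gamma/2},\qquad|x|^{\gamma/2}\int_{|y|}^{|x|}\tau^{-\gamma/2}d\tau\lesssim|x|-|y| .$$

The left side of (\ref{coer}) equals
$$\gamma\iint_{|y|\le|x|}(\nabla a_L(x)-\nabla a_L(y))\cdot(x-y)\,|x-y|^{-2-\gamma}\rho(x)\rho(y)\,dx\,dy ,$$
and the integrand is nonnegative. Since $a_L'$ is nondecreasing, the scalar product is at least $\frac12|x|a_L'(|x|)$ when $\widehat x\cdot\widehat y\le1/2$. That condition holds on at least one third of each orbit, because $\int gy\,dg=0$. The integral therefore dominates
$$\iint_{|y|\le|x|}\theta_L(|x|)\,|x|^{-1-\gamma}\rho(x)\rho(y)\,dx\,dy .$$
This lies between $\frac12\|u\|_L^2$ and $\|u\|_L^2$, since $r\theta_L$ is increasing. Restricting it to $|x|\le L$ gives the last inequality.\qed

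Let $m$ be one of the operators $1,P_N,Q_N$, and $v=mu$. Then $i\partial_tv=-\frac12\Delta v+Wv+[m,W]u$, and the usual Morawetz identity reads
\begin{equation}\label{mo}
\begin{split}
\partial_t\langle v,A_Lv\rangle={}&\int\Big(\nabla\bar v\cdot\nabla^2a_L\nabla v-\tfrac14(\Delta^2a_L)|v|^2\Big)\\
&-\int|v|^2\nabla a_L\cdot\nabla W+2\im\langle A_Lv,[m,W]u\rangle .
\end{split}
\end{equation}
Here $|\langle v,A_Lv\rangle|\le\|v\|_2\|\nabla v\|_2$. The identity is justified by mollification, since $Wu\in L^\infty H^1$.

\begin{st}{Lemma 5.3.}
One has $\int_0^\infty\|u\|_L^2dt\lesssim1$ uniformly in $L$, and $\nabla\wt u(t)\to\nabla u_+$ strongly in $L^2$.
\end{st}

\hd{Proof.} For $m=1$ the commutator in (\ref{mo}) vanishes and the other terms are nonnegative. Their time integrals are therefore bounded uniformly in $L$, and the first statement follows from (\ref{coer}). Summing the first term over dyadic $L\ge1$ with weights $L^{1-\gamma}$, and letting $L\to0$ in the second one, we find that $\langle x\rangle^{-\gamma/2}\nabla u$ and $r^{-3/2}u$ belong to $L^2(\R^+\times\R^n)$. By Lemma 5.2 the same holds for $\langle x\rangle^{\gamma/2}\nabla(Wu)$. By the dual of (\ref{smo}),
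$$\||\nabla|^{3/2}(\wt u(t)-\wt u(t'))\|_2\to0\qquad\text{as }t,t'\to\infty .$$
Interpolation with the $L^2$ bound completes the proof.\qed

We must improve the first statement by a factor $o(L^{-\gamma/2})$. This requires a commutator estimate in terms of the very norm which the Morawetz identity controls. Let $\Psi_N=N^n\langle Nx\rangle^{-n-4}$.

\begin{st}{Lemma 5.4.}
Let $m=P_N$ or $Q_N$. Then $\|mg\|_L\lesssim\|g\|_L$ for all $N$ and $L$. If $NL\ge1$, then
\begin{equation}\label{com}
|\langle A_Lmg,[m,W]h\rangle|\lesssim N\int\theta_L(r+1/N)\,(\Psi_N\star|g|)\,\big|[m,W]h\big|\lesssim\|g\|_L\|h\|_L .
\end{equation}
\end{st}

\hd{Proof.} Let $\nu(r)=r\theta_L(r)$. For $\sigma=\nu$ and $\sigma=\nu\omega$, the function $r^{-2}\sigma$ is nonincreasing and $r^3\sigma$ is nondecreasing. Since $n\ge4$, these are $A_2$ weights with uniform constants. By the Muckenhoupt theorem \cite{Mu}, the maximal operator, and hence convolution with $\Psi_N$, is uniformly bounded on $L^2(\sigma\,dx)$. This proves the first statement.

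The first inequality in (\ref{com}) follows from the bounds on $a_L'$ and $\Delta a_L$. By (\ref{diff}) and the rapid decay of the kernel of $m$,
$$\big|[m,W]h\big|\lesssim N^{-1}(r+1/N)\,\omega^{1/2}\,\Psi_N\star(\omega^{1/2}|h|).$$
The square of the middle term of (\ref{com}) is thus bounded by a constant times
$$\int\nu(r+1/N)\,\omega\,(\Psi_N\star|g|)^2\ \cdot\int\nu(r+1/N)\,\big(\Psi_N\star(\omega^{1/2}|h|)\big)^2 .$$
Each convolution is comparable to a constant on $r\le2/N$, and $\int_{r\le1/N}\omega\lesssim N^{-n}\omega(1/N)$ because $2+\gamma<n$. In both integrals the ball $r\le1/N$ therefore contributes at most a constant times the shell $1/N\le r\le2/N$. Outside that ball $\nu(r+1/N)\lesssim\nu(r)$, and the weighted bounds above apply.\qed

If $NL\ge1$, then $\Psi_N\star\Theta_L\lesssim\Theta_L$, and consequently
\begin{equation}\label{ber}
\int\Theta_L|\nabla u_N|^2\sim N^2\int\Theta_L|u_N|^2 .
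\end{equation}
The next lemma is the central estimate of this section.

\begin{st}{Lemma 5.5.}
The function $G(L)=L^{\gamma/2}\int_0^\infty\|u\|_L^2dt$ is bounded, and it tends to zero as $L\to\infty$. For $NL\ge1$,
\begin{equation}\label{ls}
\frac NL\int_0^\infty\!\!\int\Theta_L|u_N|^2\lesssim\|Q_Nu_0\|_2^2+\|Q_Nu_+\|_2^2+(NL^{\gamma/2})^{-1}.
\end{equation}
\end{st}

\hd{Proof.} Let $G_T(L)$ be defined with the time integral restricted to $[0,T]$, and let $G_T^*=1+\sup_{L>0}G_T(L)$. For $L\le1$, $G_T(L)\lesssim1$ by Lemma 5.3. For $L\ge1$, $\|u\|_L^2\lesssim1/L$, so that $G_T(L)\lesssim T$. Thus $G_T^*$ is finite. All constants below are independent of $T$.

\hd{High frequencies.} We use (\ref{mo}) with $m=Q_N$ and $NL\ge1$. By Lemmas 5.2 and 5.4 its last two terms are $O(\|u\|_L^2)$. With (\ref{ber}) this gives
\begin{equation}\label{lsT}
\frac NL\int_0^T\!\!\int\Theta_L|u_N|^2\lesssim\|u_N(0)\|_2^2+\|u_N(T)\|_2^2+(NL^{\gamma/2})^{-1}G_T^* .
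\end{equation}
Now let $L\ge1$ and $K\ge100$, and let $N$ be the dyadic number such that
\begin{equation}\label{N}
KL^{-\gamma/2}\le N<2KL^{-\gamma/2} .
\end{equation}
Then $NL\ge100$. Put $\ell=P_{N/8}u$ and $h=u-\ell$. Summing the square roots of (\ref{lsT}) over the frequencies of $h$, we get $\int_0^T\!\int\Theta_L|h|^2\lesssim(L/N)G_T^*$.

To estimate $\|h\|_L$, let $0<\eta<1$ and split space into three regions. For $r\le\eta L$ we have $\theta_L=\eta\theta_{\eta L}$, and for $r\ge L/\eta$ we have $\theta_L=\theta_{L/\eta}$. There we use $\|h\|_{L'}\lesssim\|u\|_{L'}$ with $L'=\eta L$ and $L'=L/\eta$. In between, $r\theta_L\omega\le C_\eta L^{-1-\gamma}\Theta_L$. Altogether
$$L^{\gamma/2}\int_0^T\|h\|_L^2dt\le\big(C\eta^{1-\gamma/2}+C\eta^{\gamma/2}+C_\eta K^{-1}\big)G_T^* .$$
Since $\gamma<2$, a suitable choice of $\eta$ bounds the right side by $\eps(K)^2G_T^*$, where $\eps(K)\to0$ as $K\to\infty$.

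\hd{Low frequencies.} We use (\ref{mo}) with $m=P_N$ and drop its first integral, which is nonnegative. Since $u-v=(1-P_N)h$, replacing $|v|^2$ by $\rho$ in the second integral costs $O(\|h\|_L\|u\|_L)$, and (\ref{coer}) then applies. In the last term we insert $u=\ell+h$ in both places. The spectrum of $A_L\ell$ lies in $|\zeta|\le N/4+1/L<N$, so that
$$\langle A_LP_N\ell,[P_N,W]\ell\rangle=\langle A_L\ell,(P_N-1)(W\ell)\rangle=0 .$$
The other terms are $O(\|h\|_L\|u\|_L)$ by Lemma 5.4. Integrating in time, we obtain
\begin{equation}\label{G}
G_T(L)\le CL^{\gamma/2}\big(\|\nabla P_Nu_0\|_2+\|\nabla P_Nu(T)\|_2\big)+C\eps(K)G_T^* .
\end{equation}

\hd{Conclusion.} The first term on the right of (\ref{G}) is $O(K)$. Fixing $K$ large shows that $G_T^*$ is bounded uniformly in $T$. We let $T\to\infty$ in (\ref{lsT}) and (\ref{G}), using Lemma 5.3. This gives (\ref{ls}), and (\ref{G}) for $G$ with $u_+$ in place of $u(T)$. For any $\phi\in L^2$, $\|\nabla P_N\phi\|_2=o(N)$ as $N\to0$. Hence $\limsup_{L\to\infty}G(L)\lesssim\eps(K)$ for every $K$.\qed

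We can now prove our second main result.

\begin{st}{Proposition 5.2.}
Let $1<\gamma<2$ and let $\Gamma$ satisfy (H3). For every $u_0\in H^1$ invariant under $\Gamma$, the solution of (\ref{H}) with $V=|x|^{-\gamma}$ scatters in $H^1$. In particular all radial $H^1$ solutions scatter if $n\ge4$.
\end{st}

\hd{Proof.} By Lemmas 5.1 and 5.3, it suffices to show that $\mu=\|u_0\|_2^2-\|u_+\|_2^2$ vanishes. Suppose that $\mu>0$. We shall choose in turn a small dyadic $N_0$, a large $K$, a large $T$ and a large $L$.

Let $v=P_{N_0}u$. Since $\wt u-u_+$ tends to zero weakly in $L^2$ and strongly in $\dot H^1$, we have $\|v(t)\|_2^2\to\|P_{N_0}u_+\|_2^2+\mu$. Let $\chi_L=\varphi(x/L)/\varphi(0)$, so that $0\le\chi_L\le1$, and let $q(t)=\int\chi_L|v|^2$. Then
\begin{equation}\label{q}
q'=\Phi+2\im\langle\chi_Lv,[P_{N_0},W]u\rangle,\qquad\Phi=\im\langle v,\nabla\chi_L\cdot\nabla v\rangle .
\end{equation}
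By the second inequality in (\ref{com}), used at distance $1/N_0$, the commutator term is $O(N_0^{-1}\|u\|_{1/N_0}^2)$. This bound is independent of $L$ and integrable in time. We choose $T$ so that its integral over $[T,\infty)$ is at most $\mu/8$ and $\|v(T)\|_2^2>3\mu/4$. For large $L$ we then have $q(T)\ge3\mu/4$.

Let $T'\le\infty$ be the first time after $T$ at which $q=\mu/2$. Since $q\lesssim\int\Theta_L\rho$ for $N_0L\ge1$, there is $R$ independent of $L$ such that $\int_{r\le RL}\rho\gtrsim\mu$ on $[T,T')$. By (\ref{coer}),
$$T'-T\le C_\mu L^{1+\gamma/2}G(RL).$$
In particular $T'$ is finite, and (\ref{q}) gives
\begin{equation}\label{flux}
\int_T^{T'}|\Phi|\,dt\ge\mu/8 .
\end{equation}

We now bound the same integral from above. Define $N$ by (\ref{N}), so that $N<N_0$ for large $L$, and write
$$v=P_Nu+\sum_{N<M\le N_0}u_M .$$
The function $\nabla\chi_L$ is $O(L^{-1}\Theta_L)$ and has spectrum in $|\zeta|\le N/100$. Two pieces of $v$ therefore interact in $\Phi$ only if the ratio of their indices is at most $4$. By the Schwarz inequality and (\ref{ber}),
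$$|\Phi|\lesssim\frac NL\|u_0\|_2^2+\sum_{N<M\le N_0}\frac ML\int\Theta_L|u_M|^2 .$$
Using the bound on $T'-T$ and (\ref{ls}), we obtain
$$\int_T^{T'}|\Phi|\,dt\le C_\mu K\,G(RL)+C\sum_{M\le N_0}\big(\|Q_Mu_0\|_2^2+\|Q_Mu_+\|_2^2\big)+CK^{-1},$$
with constants independent of $N_0,K,T,L$. The second term is less than $\mu/32$ for small $N_0$, and the third one for large $K$. By Lemma 5.5, so is the first one for large $L$. This contradicts (\ref{flux}).\qed

\hd{Remark 5.1.} Lemma 5.2 says that the interaction term of the Morawetz identity controls the absolute value of the force, namely $\int\theta_L|\nabla W|\rho$. This fails for general densities, which may concentrate away from the origin, and for radial densities in $\R^3$, which may concentrate on a sphere. We have no substitute for it. In those cases scattering of every $H^1$ solution for $1<\gamma<2$ remains open. Nor do we claim that $u_+$ determines $u_0$ in that range.

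\end{document}
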